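# Lévy-driven delay equations: uniqueness of stationary solutions and the critical Hölder exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiß, Riedle and van Gaans asked whether an elliptic Lévy-driven delay equation with a large Lipschitz constant can have several stationary distributions. In their setting we prove that it cannot if the noise has infinite activity or a Gaussian part and the singular part of its Lévy measure is finite. It can if the last condition is dropped. For isotropic α-stable noise, 0<α≤2, we determine the regularity that is needed. Uniqueness in law holds for all β-Hölder drifts and all elliptic γ-Hölder noise coefficients if and only if γ≥α/(2+α) and β≥(2−α)/(2+α). Strictly above these thresholds there is at most one invariant measure. Strictly below either one there can be uncountably many.

## 1. Introduction

Fix $\tau>0$. Let $D=D([-\tau,0];\mathbb R^d)$ carry the Skorokhod topology, and let $\|\cdot\|$ be the supremum norm. We study
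$$dX(t)=b(X_t)\,dt+\sigma(X_{t-})\,dL(t),\qquad X_0=x\in D. \tag{1}$$
Here $X_t(s)=X(t+s)$, and $X_{t-}$ is $X_t$ with its value at $0$ replaced by $X(t-)$. The $\mathbb R^d$-valued Lévy process $L$ has triplet $(a,\Sigma,\nu)$.

For $\beta,\gamma\in(0,1]$, let $\mathcal H(\beta,\gamma)$ be the class of Borel pairs $b:D\to\mathbb R^d$, $\sigma:D\to\mathbb R^{d\times d}$ such that $\sigma$ and $\sigma^{-1}$ are bounded and, for some $K$,
$$|b(x)-b(y)|\le K\|x-y\|^\beta,\qquad |\sigma(x)-\sigma(y)|\le K\|x-y\|^\gamma\qquad(\|x-y\|\le1).$$
Such a $b$ has linear growth, and $\mathcal H(1,1)$ is the Lipschitz class.

### Previous results

Reiß, Riedle and van Gaans [RRG] proved that an invariant measure exists when $d=1$, the drift is linear and exponentially stable, $\sigma$ is bounded and Lipschitz (with a Skorokhod continuity condition), and $\nu$ has a logarithmic moment. They proved uniqueness in three cases: small Lipschitz constants, Brownian noise with undelayed $\sigma$, and compound Poisson noise with undelayed drift. They gave a counterexample with discontinuous $\sigma$, and asked in §5.5 whether uniqueness breaks down for large finite Lipschitz constants.

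For Brownian noise, Hairer, Mattingly and Scheutzow [HMS] proved uniqueness for every Lipschitz constant. Kulik and Scheutzow [KS] proved uniqueness in law and unique ergodicity for $\gamma>1/2$. For equations with jumps, Bao, Yin and Yuan [BYY] developed the variation-of-constants approach. Ye, Zhai and Zhang [YZZ] extended [HMS] to a nondegenerate Brownian term accompanied by jumps of finite intensity.

The arguments of [HMS, KS, YZZ] add a drift to a Brownian motion, which is unavailable for pure jump noise. To my knowledge, both the question of [RRG] for noise with infinitely many small jumps and the optimality of the exponent $1/2$ were open. For comparison, continuity suffices for elliptic diffusions without memory [SV], and any Hölder exponent suffices for the nondegenerate stochastic heat equation [Han].

### Results

For $p\in(0,1]$, let $W_p$ be the optimal transport cost on $D$ for the cost $(1\wedge\|x-y\|)^p$. Call $b$ *confining* if $b=b_0+b_1$, where $b_1$ is bounded, $b_0$ is integration against a finite matrix-valued measure, and $\dot x=b_0(x_t)$ is exponentially stable.

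We say that (1) has **property (E)** if the following three statements hold.

* **(E1)** For each $x$ there is a weak solution, unique in law. The segment process is Markov, with kernels $P_t$.
* **(E2)** There is at most one invariant probability measure.
* **(E3)** If $b$ is confining and $E|L(1)|^q<\infty$ for some $q\in(0,1]$, then an invariant measure $\mu$ exists, and $W_1(P_t(x,\cdot),\mu)\le Ce^{-ct}(1+\|x\|^q)$.

**Theorem A.** *Suppose that $\int_{|z|>1}\log|z|\,\nu(dz)<\infty$, that the Lebesgue-singular part of $\nu$ is finite, and that one of the following holds:*

1. *$\Sigma$ is invertible;*
2. *$d=1$ and $\nu(\mathbb R)=\infty$;*
3. *every nonempty open cone with vertex $0$ has infinite $\nu$-measure.*

*Then (E) holds for all $(b,\sigma)\in\mathcal H(1,1)$.*

No smoothness or lower bound is imposed on the density of $\nu$. For $d=1$, alternatives 1 and 2 exclude only compound Poisson processes with drift. The hypothesis on the singular part cannot be dropped, even when there is a Brownian component.

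**Theorem B.** *Let $0<\alpha<2$, and let $a,\Sigma$ be arbitrary. Suppose either that $d=1$ and $\nu=\sum_{k\in\mathbb Z}2^{\alpha k}(\delta_{2^{-k}}+\delta_{-2^{-k}})$, or that $d\ge2$ and $\nu$ is the Lévy measure of $d$ independent symmetric $\alpha$-stable processes. Then there is a Lipschitz, Skorokhod-continuous $\sigma$ with $|\sigma-I|\le1/2$ such that (1) with $b(x)=-x(0)$ has two mutually singular invariant measures.*

Theorems A and B answer the question of [RRG]. From now on, "$\alpha$-stable" means $Ee^{i\xi\cdot L(t)}=e^{-t|\xi|^\alpha}$.

**Theorem C.** *Let $L$ be $\alpha$-stable with $0<\alpha\le2$, and put*
$$\gamma_*=\frac{\alpha}{2+\alpha},\qquad \beta_*=\frac{2-\alpha}{2+\alpha}.$$

*(a) If $\beta\ge\beta_*$ and $\gamma\ge\gamma_*$, uniqueness in law holds for all $(b,\sigma)\in\mathcal H(\beta,\gamma)$.*

*(b) If $\beta>\beta_*$ and $\gamma>\gamma_*$, property (E) holds for all $(b,\sigma)\in\mathcal H(\beta,\gamma)$.*

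*(c) If $\beta<\beta_*$ or $\gamma<\gamma_*$, each of the following occurs for some Skorokhod-continuous pair in $\mathcal H(\beta,\gamma)$:*

* *(c1) solutions are strong and unique, but there are uncountably many mutually singular invariant measures;*
* *(c2) from every initial segment there are uncountably many weak solutions with mutually singular laws.*

*The pairs in (c) can be taken arbitrarily close, in Hölder norm, to the Ornstein–Uhlenbeck pair $(-x(0),I)$.*

In particular, for Brownian motion, uniqueness in law holds throughout $\mathcal H(\beta,\gamma)$ exactly when $\gamma\ge1/2$. The Brownian case of (b) is essentially contained in [KS]; the endpoint and the counterexamples are new. I do not decide whether (E2) holds at the critical exponents themselves.

### Ideas and credit

Here is a heuristic for $\gamma_*$. At spatial resolution $\varepsilon$, a path shows $\varepsilon^{-\alpha}$ independent increments per unit time. These detect a change of size $\delta=\varepsilon^{\alpha/2}$ in $\sigma$. Such a change moves each increment by $\rho=\varepsilon\delta$, so $\delta=\rho^{\gamma_*}$.

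The positive results follow the generalized coupling strategy of [HMS, KS]. Our control alters jump sizes so that each sufficiently large jump resets the difference of two solutions to zero. Related jump couplings are known in finite dimensions [LW], and perturbing jump sizes under a change of measure goes back to Bismut [Bis].

The counterexamples make quantitative the idea in [RRG] of reading $\sigma$ off the path. As in Tsirelson's equation and in [BK], the ones in Theorem C keep their information at the far end of an infinite hierarchy of scales.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. Relative entropy is written $\operatorname{Ent}$. For Lipschitz coefficients, (1) has a unique strong solution by Picard iteration and interlacing of large jumps.

**Martingale problem.** Write $Ee^{i\xi\cdot L(t)}=e^{-t\psi(\xi)}$. A law with $X_0=x$ is that of a weak solution if and only if the processes
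$$\exp\Big(i\xi\cdot\Big(X(t)-\int_0^tb(X_s)\,ds\Big)+\int_0^t\psi(\sigma(X_s)^\top\xi)\,ds\Big),\qquad \xi\in\mathbb R^d, \tag{2}$$
are martingales. Indeed, this prescribes the semimartingale characteristics of $X$ [JS, II.2], and $L$ is recovered by integrating $\sigma^{-1}$. The processes (2) are bounded on bounded time intervals.

We use the following part of the Jacod–Yor theorem [JS, Theorem III.4.29]. *If $P$ is an extreme point of the set of solutions of such a martingale problem, then every solution $P'\ll P$ equals $P$.*

**Lemma 1.** *Let $b(x)=-x(0)+b_1(x)$, with $b_1,\sigma,\sigma^{-1}$ bounded and Skorokhod-continuous.*

*(i) Suppose the $X^n$ start at $x$ and solve (1) with predictable errors in the coefficients that tend to zero uniformly. Then their laws are tight, and every limit is a solution.*

*(ii) Suppose $E|L(1)|^q<\infty$ for some $q\in(0,1]$, and $X$ solves (1) from some time on. Let $t_n$ be independent of $X$ and uniform on $[n,2n]$. Then the laws of $X(t_n+\cdot)$ are tight, and every limit is a stationary solution. Along the same subsequence, $X_{t_n}$ converges in law to its segment.*

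*Proof.* For bounded predictable $H$, separating the large jumps gives
$$E\sup_{t\le T}\Big|\int_0^tH\,dL\Big|^q\le C_T\|H\|_\infty^q \tag{3}$$
whenever $E|L(1)|^q<\infty$ and $q\le1$. In (ii), variation of constants and (3) on unit intervals show that $X(t)$ is bounded in probability. Aldous's criterion now gives tightness in both cases.

Skorokhod convergence of paths implies convergence of their segments at time $s$ whenever the limit is continuous at $s$ and $s-\tau$. Hence the martingale property of (2) passes to the limit. In (ii) the limit is shift invariant, so it has no fixed discontinuities. ∎

**Transport.** The cost $(1\wedge\|x-y\|)^p$ is a lower semicontinuous metric on the Polish space $D$. Thus $W_p$ satisfies the triangle inequality, and optimal couplings of measurable kernels can be chosen measurably [Zh]. By Kantorovich–Rubinstein duality [Vi, Theorem 1.14], $W_1(\mu,\mu')$, for finite measures of equal mass, is a seminorm of $\mu-\mu'$.

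**An explicit scheme** (cf. [Bic]). Let $r>0$. For a path $Y$ put $s_0=0$ and $s_{j+1}=\inf\{t>s_j:|Y(t)-Y(s_j)|>r\}$. Let $[Y]=Y$ on $[-\tau,0]$ and $[Y]=Y(s_j)$ on $[s_j,s_{j+1})$, so that $|[Y]-Y|\le r$. The *$r$-scheme* is
$$dY=b([Y]_t)\,dt+\sigma([Y]_{t-})\,dL,\qquad Y_0=y.$$
It has a unique strong solution, constructed step by step. The $s_j$ cannot accumulate, because boundedness of $\sigma$ and linear growth of $b$ would give $Y$ a left limit at the accumulation point. Denote its law by $\mathbf P^r_y$. For Lipschitz coefficients we also allow $r=0$, meaning (1) itself.

**Oscillations.** On $[0,T]$ put $\operatorname{osc}_hV=\sup_{|t-s|\le h}|V(t)-V(s)|$. If $dU=-h^{-1}U\,dt+dV$, then
$$|U(t)|\le e^{-t/h}|U(0)|+3\operatorname{osc}_hV. \tag{4}$$
To see this, integrate by parts and use $|V(t)-V(s)|\le(1+|t-s|/h)\operatorname{osc}_hV$. If $V$ is a Brownian integral with bounded integrand, fourth moments on intervals of length $h$ give
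$$P(\operatorname{osc}_hV>\eta)\le Ch\eta^{-4}. \tag{5}$$

Finally, $L^\varepsilon$ denotes $L$ without its jumps larger than $\varepsilon\le1$. It is a martingale plus the drift $a_\varepsilon t$, where $a_\varepsilon=a-\int_{\varepsilon<|z|\le1}z\,\nu(dz)$.

## 3. Coupling by resetting jumps

Fix $T\ge1$, let $\rho$ be small, and let $\|x-y\|\le\rho$. Let $X$ start at $x$ and be either a weak solution or an $r'$-scheme with $r'\le\rho$. On the same space we construct an $r$-scheme $Y$ from $y$, with $r\le\rho$, driven by a modified noise $L'$.

Write $U=X-Y$. Let $b_t,\sigma_t$ and $b'_t,\sigma'_t$ be the predictable coefficients of $X$ and $Y$. The modification is always switched off after a stopping time $\zeta$ before which $|U|\le2\rho$. Thus for $t\le\zeta$,
$$|b_t-b'_t|\le C\rho^\beta,\qquad|\sigma_t-\sigma'_t|\le C\rho^\gamma. \tag{6}$$

Let $\chi_t(z)\in[0,1]$ be a predictable cutoff that vanishes in a fixed neighbourhood of $z=0$. We replace a jump $z$ of $L$ at time $t\le\zeta$ by
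$$\Psi_t(z)=z+\chi_t(z)(\sigma'_t)^{-1}\big((\sigma_t-\sigma'_t)z+U(t-)\big).$$
Only finitely many jumps are changed, so $Y$ is defined by interlacing. At such a jump,
$$U(t)=(1-\chi_t(z))\big(U(t-)+(\sigma_t-\sigma'_t)z\big). \tag{7}$$
A jump with $\chi_t(z)=1$ therefore *resets* $U$ to zero.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$.

**Lemma 2.** *Let $L$ be $\alpha$-stable with $\alpha<2$. Take $\chi_t(z)=\chi(|z|/\varepsilon_t)$, where $\varepsilon_t$ is predictable and bounded away from zero. Suppose that $s_t=\rho^\gamma+\rho/\varepsilon_t$ stays below a sufficiently small constant. Then there is $Q\sim P$ on $\mathcal F_T$ under which $Y$ has law $\mathbf P_y^r$, and*
$$\operatorname{Ent}(P|Q)\le CE_P\int_0^{T\wedge\zeta}s_t^2\varepsilon_t^{-\alpha}dt,\qquad \operatorname{Ent}(Q|P)\le CE_Q\int_0^{T\wedge\zeta}s_t^2\varepsilon_t^{-\alpha}dt.$$
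*Under $Q$, the jump intensity of $L$ is unchanged on $\{|z|\le\varepsilon_t\}$ and changes by at most a factor $2$ elsewhere.*

*Proof.* By (6), $|D\Psi_t-I|\le Cs_t$ and $|\Psi_t(z)-z|\le Cs_t|z|$. Hence $\Psi_t$ is a diffeomorphism. The density of $(\Psi_t^{-1})_\#\nu$ with respect to $\nu$ is
$$G_t(z)=\big(|z|/|\Psi_t(z)|\big)^{d+\alpha}\det D\Psi_t(z).$$
It equals $1$ for $|z|\le\varepsilon_t$ and $1+O(s_t)$ otherwise. Since $G-1$ is small and supported in a fixed set of finite $\nu$-measure, Girsanov's theorem gives $Q\sim P$ under which the intensity is $G_t\nu$.

Under $Q$, the jumps of $L'$ have compensator $dt\,\nu(dz)$, so $L'$ is $\alpha$-stable. The two entropies are the expected integrals against $dt\,\nu(dz)$ of $G-1-\log G$ and of $G\log G-G+1$. Both integrands are $O(s_t^2)\mathbf 1_{|z|>\varepsilon_t}$. ∎

**Proposition 3.** *Consider either of the following settings.*

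* *(S) $L$ is $\alpha$-stable, and $(b,\sigma)\in\mathcal H(\beta,\gamma)$ with $\beta>\beta_*$ and $\gamma>\gamma_*$.*
* *(L) $(b,\sigma)\in\mathcal H(1,1)$, and either $\nu$ is infinite and absolutely continuous, or $\nu=0$ and $\Sigma$ is invertible.*

*There is a function $\eta(\rho)\to0$, independent of $x,y,r,r'$, such that the law of $X$ and $\mathbf P^r_y$ have a coupling for which, with probability at least $1-\eta(\rho)$,*
$$\sup_{[0,T]}|X-Y|\le2\rho\qquad\text{and}\qquad\sup_{[1,T]}|X-Y|\le\eta(\rho)\rho. \tag{8}$$
*In setting (S), one can take $\eta(\rho)=\rho^\kappa$ for some $\kappa\in(0,1)$ and all small $\rho$.*

*Proof.* Take $\zeta=\inf\{t:|U(t)|>2\rho\}$. It suffices to prove (8) for the controlled process $Y$ and to show that its law is close to $\mathbf P^r_y$ in total variation. Gluing with a maximal coupling then finishes the proof.

Each bound on $U$ below holds up to and including time $T\wedge\zeta$, and is strictly smaller than $2\rho$. It therefore forces $\zeta>T$. Put
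$$V(t)=\int_0^{t\wedge\zeta}(b_s-b'_s)\,ds+\int_0^{t\wedge\zeta}(\sigma_s-\sigma'_s)\,dL^\varepsilon(s).$$

*Setting (S), $\alpha<2$.* The hypotheses say exactly that we can choose $\theta$ with
$$\max\Big(1-\gamma,\frac{1-\beta}{\alpha}\Big)<\theta<\frac2{2+\alpha}.$$
Use Lemma 2 with $\varepsilon_t=\varepsilon=\rho^\theta$. Then $s_t\le2\rho^{1-\theta}$, and the entropy is at most $C\rho^{2-(2+\alpha)\theta}$. By Pinsker's inequality, the total variation error is bounded by a positive power of $\rho$.

Let $n=\rho^{-\kappa_0}$ with $\kappa_0>0$ small, and cover $[0,T]$ by consecutive intervals of length $h=n\varepsilon^\alpha$. Outside an event of probability $Ch^{-1}e^{-cn}$, each interval contains at least one reset and at most $Cn$ jumps larger than $\varepsilon$.

On each interval, the martingale part of $V$ has jumps at most $C\rho^\gamma\varepsilon$ and predictable quadratic variation at most $Cn(\rho^\gamma\varepsilon)^2$. By Bernstein's inequality for martingales, outside another event of probability $Ch^{-1}e^{-cn}$,
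$$\operatorname{osc}_{2h}V\le C(n\rho^\gamma\varepsilon+\rho^\beta h). \tag{9}$$

Between jumps larger than $\varepsilon$, the processes $U$ and $V$ have the same increments. At such a jump, (7) increases $|U|$ by at most $C\rho^\gamma\varepsilon$. Starting from the last reset, or from time $0$, we obtain
$$|U(t)|\le\rho\mathbf 1_{t\le2h}+Cn^2(\rho^{\gamma+\theta}+\rho^{\beta+\alpha\theta}).$$
Both exponents exceed $1$, so a small $\kappa_0$ gives the claim.

*Continuous noise.* Here we add the drift $U/h$ to $Y$ until $\zeta$. Girsanov's theorem removes it at an entropy cost of $C\rho^2/h^2$, and (4) applies. In setting (S) with $\alpha=2$, choose $\theta,\varepsilon,n,h$ as above. Then (9) still holds, and $\rho/h\le\rho^{1-2\theta}$ with $\theta<1/2$. In setting (L), given $\eta>0$, first choose $h$ small using (5), and then let $\rho\to0$.

*Setting (L), $\nu$ infinite.* Fix $\eta\in(0,1)$ and take $\chi_t(z)=\mathbf 1_{|z|>\varepsilon}$. Put $\lambda=\nu(|z|>\varepsilon)$ and $h=\lambda^{-2/3}$. As $\varepsilon\to0$, each interval of the grid of mesh $h$ contains a reset, except with probability $Ch^{-1}e^{-\lambda^{1/3}}\to0$. On this event,
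$$|U(t)|\le\rho\mathbf 1_{t\le2h}+\operatorname{osc}_{2h}V.$$

The integrands in $V/\rho$ are bounded. By Cauchy–Schwarz, $|a_\varepsilon|\le C(1+\lambda^{1/2})$, so the drift contributes $O(\lambda^{-1/6})$ to $\operatorname{osc}_{2h}V/\rho$. The Gaussian part is controlled by (5). The small-jump martingale is controlled by Doob's inequality, since $\int_{|z|\le\varepsilon}|z|^2\nu(dz)\to0$. We can thus fix $\varepsilon$, independently of $\rho$, so that (8) holds with probability at least $1-\eta/2$.

Let $t_i,z_i$ be the times and sizes of the jumps larger than $\varepsilon$. Given $\mathcal F_{t_i-}$, the whole of $L^\varepsilon$, and all the times $t_j$, the mark $z_i$ has law $\pi=\lambda^{-1}\nu|_{\{|z|>\varepsilon\}}$. The new mark $z_i'$ is its image under an affine map that is known under this conditioning and has coefficients within $C\rho$ of those of the identity.

Affine maps act continuously on $L^1(\mathbb R^d)$. So the conditional law of $z_i'$ is within $o(1)$ of $\pi$ in total variation, uniformly as $\rho\to0$. Coupling the marks successively shows that the law of $(L^\varepsilon,(t_i),(z_i'))$ on $[0,T]$ is within $\lambda T\,o(1)$ of that of $(L^\varepsilon,(t_i),(z_i))$. By interlacing, the controlled and uncontrolled schemes are the same measurable function of these two triples. ∎

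## 4. Well-posedness for stable noise

### Proof of Theorem C(a)

At the critical exponents the entropy cost no longer tends to zero. We keep it bounded, and then use extremality.

We may take $\beta=\beta_*$ and $\gamma=\gamma_*$ in (6). Let $X$ be a weak solution, and take $y=x$ and $r=\rho$. Put $\varepsilon_0=\rho^{2/(2+\alpha)}$, so that
$$\rho^\gamma\varepsilon_0=\rho,\qquad \rho^{2\gamma}=\rho^{1-\beta}=\varepsilon_0^\alpha. \tag{10}$$
Let $\ell=1+1/\alpha$ and $\kappa=\gamma/(2\ell)$, and fix $N>\max(\ell(2+\alpha),1/\kappa)$. Define
$$u=U/\rho,\qquad m=1-|u|^2,\qquad\phi=m^{-N},\qquad\zeta=\inf\{t:m(t)<\rho^\kappa\}.$$
A large constant $M$ will be fixed, independently of $\rho$.

**Step 1: a barrier.** We construct a control such that, under both $P$ and the Girsanov measure $Q$, the drift of $\phi$ up to $\zeta$ is at most
$$\varepsilon_0^{-\alpha}(C_1-c_1\phi). \tag{11}$$

For $\alpha<2$, use Lemma 2 with $\varepsilon_t=M^{-1}\varepsilon_0m(t-)^\ell$. This is allowed for small $\rho$, because
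$$s_t\le2M\rho^\gamma m^{-\ell}\le2M\rho^{\gamma/2}.$$
By (10), the entropy rate $s_t^2\varepsilon_t^{-\alpha}$ is at most $4M^{2+\alpha}\phi$.

A jump with $|z|\le2\varepsilon_t$ moves $u$ by at most $Cm/M$, and then possibly contracts it towards $0$. For large $M$, the gradient and Hessian of $\phi$ in this range are $O(\phi/m)$ and $O(\phi/m^2)$. In particular, $m$ stays bounded away from zero up to and including time $\zeta$. With constants independent of $M$, Itô's formula gives the following contributions to the drift of $\phi$.

* Resets contribute at most $-c\,\varepsilon_t^{-\alpha}(\phi-1)$.
* Jumps with $\varepsilon_t<|z|<2\varepsilon_t$ contribute at most $CM^{-1}\varepsilon_t^{-\alpha}\phi$.
* Jumps with $|z|\le\varepsilon_t$ contribute at most $CM^{-2}\varepsilon_t^{-\alpha}\phi$, by symmetry and Taylor's formula.
* The term $b_t-b'_t$ contributes at most $C\varepsilon_0^{-\alpha}\phi/m\le CM^{-\alpha}\varepsilon_t^{-\alpha}\phi$, since $\alpha\ell\ge1$.

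For large $M$, the sum is at most $c\,\varepsilon_t^{-\alpha}(1-\phi/2)$. We always have $\varepsilon_t\le\varepsilon_0$, and $\varepsilon_t$ is comparable to $\varepsilon_0$ when $\phi\le2$. This proves (11).

For $\alpha=2$, add the drift $v=Mu/m$ to $Y$ until $\zeta$. The entropy rate is at most $CM^2\phi$. The control enters $dU$ as $-v\,dt$ under $P$, and as $-\sigma_t(\sigma_t')^{-1}v\,dt$ under $Q$, where $\sigma_t(\sigma_t')^{-1}=I+O(\rho^{1/2})$. Under either measure, the drift of $\phi$ is at most
$$\rho^{-1}\phi m^{-2}(C-NM|u|^2).$$
For large $M$ this gives (11), on treating $|u|^2\ge1/2$ and $|u|^2<1/2$ separately.

**Step 2: all solutions are equivalent.** Integrating (11) under either measure gives
$$E\phi(T\wedge\zeta)+c_1\varepsilon_0^{-\alpha}E\int_0^{T\wedge\zeta}\phi\,dt\le1+C_1T\varepsilon_0^{-\alpha}.$$
Both entropies are therefore bounded, independently of $\rho$ and of the solution $X$. Moreover, $P(\zeta\le T)\le C\rho^{\kappa N-1}\to0$. Hence the $P$-law of $Y$ converges weakly to the law $\mathbf P$ of $X$ on $[-\tau,T]$.

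The $Q$-law of $Y$ is $\mathbf P_x^\rho$. These laws do not depend on $X$, and they are tight by Aldous's criterion. Fix a limit point $\mathbf P_*$ as $\rho\to0$. Relative entropy decreases under measurable maps and is jointly lower semicontinuous. So every solution law $\mathbf P$ satisfies
$$\operatorname{Ent}(\mathbf P|\mathbf P_*)+\operatorname{Ent}(\mathbf P_*|\mathbf P)\le C.$$
In particular, all solution laws are equivalent to $\mathbf P_*$.

**Step 3: extremality.** The densities $d\mathbf P/d\mathbf P_*$ of the solutions form a convex subset of $L^1(\mathbf P_*)$. It is closed because the processes (2) are bounded, and uniformly integrable by Step 2. Hence it is weakly compact. If it is nonempty, it has an extreme point by the Krein–Milman theorem. Every solution is absolutely continuous with respect to this extreme solution, and so equals it by the Jacod–Yor theorem. ∎

### Proof of (E1) in Theorem C(b)

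Apply Proposition 3 with $x=y$ and $\rho=2^{-n}$ to the $2^{-n-1}$-scheme and the $2^{-n}$-scheme, and glue these couplings. By Borel–Cantelli, the schemes converge uniformly on $[-\tau,T]$ almost surely. Their coefficients then converge uniformly too, so the martingale property of (2) holds for the limit.

Part (a) gives uniqueness and consistency in $T$. The solution law is measurable in $x$, being the limit of $\mathbf P_x^{2^{-n}}$. Its regular conditional laws given the past solve the shifted martingale problem, so uniqueness gives the Markov property. ∎

## 5. Proofs of Theorems A and C(b)

Assume the hypotheses of either theorem, and let $T\ge\tau+1$.

### Contraction of nearby segments

In setting (L), the failure probability in Proposition 3 may tend to zero arbitrarily slowly. The next proof overcomes this by recoupling on the failure event and using a concave cost.

**Proposition 4.** *There are $\rho_0\in(0,1)$ and a random variable $\Lambda>0$ with $E\log\Lambda<0$ such that the following holds. For $0<\rho=\|x-y\|\le\rho_0$, there is a coupling of $P_T(x,\cdot)$ and $P_T(y,\cdot)$, measurable in $(x,y)$, under which $(1\wedge\|X_T-Y_T\|)/\rho$ is stochastically dominated by $\Lambda$. If $L(1)$ has a finite moment of some positive order, then $E\Lambda^{p_0}<1$ for some $p_0\in(0,1]$.*

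*Proof.* Write $L=L^0+L^1$ with independent summands, where $L^1$ is compound Poisson. In the stable case take $L^1=0$. In Theorem A, let $L^1$ carry all of $\nu$ if $\nu$ is finite. Otherwise let it carry the singular part and all jumps larger than $1$. In Theorem A, the process $L^0$ then has bounded jumps and falls under setting (L).

Let $\mu,\mu'$ be the laws of the time-$T$ segments started from $x,y$ with noise $L^0$. We claim that for some $p\in(0,1)$, uniformly in $x,y$,
$$W_p(\mu,\mu')=o(\rho^p). \tag{12}$$

In setting (S), let $r\to0$ in Proposition 3. The same proposition with equal starting points shows that the scheme converges in $W_p$. Thus $W_p(\mu,\mu')\le\rho^{p(1+\kappa)}+\rho^\kappa$, and we take $p=\kappa/2$.

In setting (L), driving both solutions by the same noise and applying Gronwall's lemma gives $W_1(\mu,\mu')\le C\rho$. Split the marginals of the coupling in Proposition 3 (with $r=0$) as $\mu=\mu_g+\mu_b$ and $\mu'=\mu'_g+\mu'_b$, according to whether (8) holds or fails. The bad parts have mass at most $\eta=\eta(\rho)$. By the seminorm property,
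$$W_1(\mu_b,\mu_b')\le W_1(\mu,\mu')+W_1(\mu_g,\mu_g')\le C\rho.$$
Keep the coupling of the good parts, and couple the bad parts optimally for $W_1$. By Cauchy–Schwarz,
$$W_{1/2}(\mu,\mu')\le(\eta\rho)^{1/2}+(C\eta\rho)^{1/2}.$$
This proves (12).

Given $\delta>0$, choose $\rho_0$ so that $W_p(\mu,\mu')\le\delta\rho^p$ for $\rho\le\rho_0$. Use the same $L^1$ for both solutions, and let $z_1,\dots,z_n$ be its jumps on $[0,T]$. If $n=0$, use a $W_p$-optimal coupling of $\mu$ and $\mu'$. If $n\ge1$, use the same $L^0$ as well. In the second case, Gronwall's lemma between the jumps gives
$$E\big[\|X_T-Y_T\|\mid L^1\big]\le\rho A,\qquad A=C\prod_{i\le n}C(1+|z_i|).$$

Let $\vartheta$ be an independent uniform variable on $(0,1)$. By Markov's inequality, we may take
$$\Lambda=(\delta/\vartheta)^{1/p}\,\mathbf 1_{n=0}+(A/\vartheta)\,\mathbf 1_{n\ge1}.$$
The logarithmic moment gives $E\log A<\infty$, and $P(n=0)>0$. Hence $E\log\Lambda<0$ for small $\delta$.

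If $L(1)$ has a moment of positive order, so does $\Lambda$. The function $s\mapsto E\Lambda^s$ then has negative right derivative at $0$, which gives $p_0$. ∎

### Bringing distant segments together

**Lemma 5.** *For all $R>0$ and $\delta\in(0,1)$, there are $g_*\in D$ and $c>0$ such that $P_T(x,\{y:\|y-g_*\|\le\delta\})\ge c$ whenever $\|x\|\le R$.*

*Proof.* For a unit vector $e$ and a constant $M\ge0$, put
$$g(t)=(1-t)^+x(0)+M(\exp(Mt)-1)\,e.$$
The segment $g_*=g_T$ does not depend on $x$. Let $U=X-g$ and $\zeta=\inf\{t\ge0:|U(t)|>\delta\}$. Up to $T\wedge\zeta$, the process
$$v_t=\sigma(X_{t-})^{-1}\big(g'(t)-b(X_{t-})-U(t-)/h\big)$$
is bounded, uniformly in $\|x\|\le R$.

We construct $Q\ll P$ under which, up to that time, $dL=v_t\,dt+dN$ for a martingale $N$. First set the intensity of jumps larger than $\varepsilon$ to zero. It remains to produce the drift $v_t-a_\varepsilon$. Stable noise satisfies alternative 1 or 3 of Theorem A, so there are three cases.

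In case 1, shift the Brownian motion.

In case 3, take $r<\varepsilon$. Choose sets $A_j\subset\{|z|<r\}$ of finite positive $\nu$-measure in fixed narrow cones around the $2d$ coordinate half-axes, and put $m_j=\int_{A_j}z\,\nu(dz)$. We can write $v_t-a_\varepsilon=\sum_ju_j(t)m_j$ with predictable $u_j\ge0$ and $\sum_ju_j|m_j|\le C|v_t-a_\varepsilon|$. Multiply the intensity on $A_j$ by $1+u_j$. This adds at most $Cr|v_t-a_\varepsilon|$ to the variance rate.

In case 2, $\nu$ is infinite on some half-line, and $\sigma$ has constant sign. We have
$$eg'(t)\ge M^2\exp(Mt)-R,\qquad |b(X_{t-})|\le C(2+R+M\exp(Mt)).$$
For a suitable sign $e$ and large $M$, the number $v_t-a_\varepsilon$ therefore lies in that half-line. Proceed as in case 3 with a single set $A_1$.

Now $dU=-U\,dt/h+\sigma\,dN$ up to $T\wedge\zeta$. Choose $h$, then $\varepsilon$, then $M$, then $r$. By (5) and Doob's inequality, we can arrange that the stopped integral $\int\sigma\,dN$ has $\operatorname{osc}_h$ at most $\delta/4$ with $Q$-probability at least $1/2$. By (4), $Q(\zeta>T)\ge1/2$.

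The Brownian shift is bounded. The intensity multiplier is bounded, and it differs from $1$ only on a set of finite $\nu$-measure. Thus $E_P(dQ/dP)^2\le C$ uniformly in $\|x\|\le R$. Cauchy–Schwarz gives $P(\zeta>T)\ge1/(4C)$. ∎

### Proof of (E2)

Define a coupled chain $(x_n,y_n)$ for $P_T$ as follows. Use Proposition 4 when $0<\|x_n-y_n\|\le\rho_0$, identical steps on the diagonal, and independent steps otherwise. By Lemma 5, from any starting pair the distance becomes at most $\rho_0$ with positive probability.

While the distance is at most $\rho_0$, the increments of the logarithm of $1\wedge\|x_n-y_n\|$ are dominated by independent copies of $\log\Lambda$. With positive probability, a random walk with negative mean never exceeds its starting point, and it tends to $-\infty$. Hence $\|x_n-y_n\|\to0$ with positive probability, for every starting pair.

If $P_T$ had two invariant measures, it would have two distinct ergodic ones. Separate these by a bounded function that is Lipschitz for the Skorokhod metric, and therefore for $\|\cdot\|$. Start the chain at points where Birkhoff's theorem holds for the respective measures. The two time averages then have different limits almost surely, a contradiction. ∎

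### Proof of (E3)

We follow the weak Harris argument of [HMS]. Compare $X$ with the solution of $\dot x=b_0(x_t)$ from the same segment. Gronwall's lemma and (3) give
$$E\|X_t\|^q\le Ce^{-ct}\|x\|^q+C_t,$$
with $C_t$ locally bounded. Fix $T\ge\tau+1$ and $B>0$ such that $E\|X_T\|^q\le\frac12\|x\|^q+B$. Put
$$\mathsf d(x,y)=1\wedge(\|x-y\|/\rho_0)^{p_0},\qquad G(x,y)=1+\theta(\|x\|^q+\|y\|^q).$$

Consider one step of the coupled chain. The expectation of $\mathsf d$ never increases. If $\|x\|^q+\|y\|^q\le8B$, it contracts by a factor $1-c$, by Proposition 4 and Lemma 5. In this region the expectation of $G$ grows by a factor of at most $1+2\theta B$. Outside this region, the expectation of $G$ contracts by the factor $(1+6\theta B)/(1+8\theta B)$.

For small $\theta$, Cauchy–Schwarz shows that the expectation of $\sqrt{\mathsf dG}$ contracts everywhere by a fixed factor $\lambda<1$. Since $\mathsf d\le\sqrt{\mathsf dG}\le G$, the transport cost for $\mathsf d$ satisfies
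$$W_{\mathsf d}(P_{nT}(x,\cdot),P_{nT}(y,\cdot))\le\lambda^nG(x,y). \tag{13}$$

Integrating in $y$ against $P_T(x,\cdot)$ shows that the laws $P_{nT}(x,\cdot)$ have summable $W_{\mathsf d}$-increments. By gluing, they can be realized as a sequence that converges uniformly almost surely. Let $\mu$ be the law of the limit.

Fatou's lemma gives $\int\|y\|^q\,d\mu<\infty$. Since $P_T$ does not expand $W_{\mathsf d}$, we have $\mu P_T=\mu$. Each $\mu P_s$ is also $P_T$-invariant, so it equals $\mu$ by the proof of (E2). Finally, integrate (13) against $P_s(x,\cdot)\otimes\mu$ for $0\le s\le T$, and use $W_1\le W_{\mathsf d}$. ∎

## 6. Proof of Theorem B

Let $S$ be the closed support of $\nu$; it contains $0$. Let $J=1$ if $d=1$, and let $J$ be the cyclic permutation of the coordinates if $d\ge2$. In both cases,
$$\operatorname{dist}((I+\delta J)z,S)=\delta|z|\qquad(z\in S,\ 0\le\delta\le\tfrac12). \tag{14}$$

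Put $\ell=\tau/4$. Choose a continuous $w:[-\tau,0]\to[0,1]$ that vanishes near both endpoints and equals $1$ on $[-3\ell,-\ell]$. Define
$$f(x)=\min\Big(\tfrac12,\ K\sup_sw(s)\operatorname{dist}(\Delta x(s),S)\Big),\qquad\sigma=I+fJ.$$
The function $f$ is $2K$-Lipschitz. It is Skorokhod-continuous, because time changes preserve jump sizes and $w$ is uniformly continuous. For the same reasons, $t\mapsto f(x_t)$ is continuous and depends continuously on the path. So the example with $d=1$ satisfies the standing assumptions of [RRG].

The solution from the zero segment is the Ornstein–Uhlenbeck process, since its jumps lie in $S$ and hence $f(X_t)=0$. Lemma 1(ii) gives an invariant measure carried by $\{f=0\}$.

Now start from a segment that has a jump at $-\ell$ whose size lies outside $S$. Let $I_n=[n\ell,(n+1)\ell]$ and $m_n=\inf_{t\in I_n}f(X_t)$. Then $m_0,m_1>0$.

Let $Z_n$ be the largest modulus of a jump of $L$ in the interior of $I_n$. The $Z_n$ are i.i.d., and $P(Z_n<r)\le\exp(-cr^{-\alpha})$. We can thus choose $K$ with $E\log(KZ_0)>0$.

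If $s\in I_n$ and $t\in I_{n+2}$, then $w(s-t)=1$. Since $\Delta X(s)=(I+f(X_s)J)\Delta L(s)$, identity (14) gives
$$m_{n+2}\ge\min(\tfrac12,KZ_nm_n).$$
So $\xi_n=-\log(2m_n)$ satisfies $\xi_{n+2}\le(\xi_n-\log(KZ_n))^+$.

Iterate this inequality and reverse the order of the summands. It follows that $\xi_n$ is stochastically bounded by a constant plus the all-time maximum of a random walk with negative mean. Hence $1/f(X_t)$ is bounded in probability. Lemma 1(ii) and the continuity of $f$ give an invariant measure carried by $\{f>0\}$. ∎

## 7. Proof of Theorem C(c)

It suffices to treat $d=1$. In higher dimensions, let the functionals below read only the first coordinate, take $\sigma$ scalar, and put the extra drift in the first direction.

The coefficient will carry infinitely many small signals at different frequencies. Each signal is read from the recent path, and the weaker signals are read with smaller relative error. Each signal is then regenerated from the next two weaker ones.

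### 7.1 Parameters and signals

There are two cases: **(σ)**, where $\gamma<\gamma_*$, and **(b)**, where $\beta<\beta_*$ and hence $\alpha<2$. For $\eta\in(0,\alpha/4]$, put $Q=10^{1/\eta}$ and $\delta_k=Q^{-k}$. Define
$$\text{(σ)}\quad h_k=\delta_k^{2+2\eta},\qquad \frac1{\gamma'}=1+\frac{2+2\eta}\alpha;$$
$$\text{(b)}\quad h_k=\delta_k^{2\alpha(1+\eta)/(2-\alpha)},\qquad\frac1{\gamma'}=1+\frac{2\alpha(1+\eta)}{2-\alpha}.$$
Fix $\eta$ so small that $\gamma'>\gamma$ in case (σ), and $\gamma'>\beta$ in case (b).

Let $\omega_1=\omega_2=1$ and $\omega_{k+2}=\omega_{k+1}+\omega_k$ be the Fibonacci numbers. For $k\ge2$ we have $3/2\le\omega_{k+1}/\omega_k\le2$. Take $\ell_k=\tau/10$ for (c1), and $\ell_k=\tau/(10k^2)$ for (c2).

All indices will satisfy $k\ge k_0$, with $k_0$ large. Constants do not depend on $k$, $k_0$, time, or the inputs below.

Fix a smooth probability density $w$ with compact support in $(1,2)$, and put
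$$w_k(s)=\ell_k^{-1}w(s/\ell_k)e^{i\omega_ks}.$$
Then $\|w_k\|_1=1$ and $\|w_k^{(m)}\|_1\le C_m\omega_k^m$. Convolution with $w_k$ fixes the function $e^{i\omega_kt}$.

An *input* is a family of progressively measurable complex processes $z_k(t)$, $t\in\mathbb R$, with $|z_k|\le1$, deterministic for $t\le0$. Its *signal* is
$$S(t)=\sum_{k\ge k_0}\delta_k\operatorname{Re}(w_k*z_k)(t). \tag{15}$$
For large $k_0$ we have $|S|+|S'|\le1/10$. In cases (σ) and (b) respectively, we consider
$$dX=-X\,dt+\big(-\log(e^{-1}+S)\big)^{1/\alpha}dL,\qquad\qquad dX=(-X+S)\,dt+dL. \tag{16}$$

The different frequencies barely interfere. Let $n=\max(j,k)$. Integrating by parts $N$ times gives
$$\mathbf 1_{j\ne k}\|w_k*w_j\|_1+\|w_k*\overline{w_j}\|_1\le C_N(\ell_n\omega_n)^{-N},$$
because the relevant frequency difference is at least $\omega_n/3$. For a fixed large $N$, the right side is $O(\delta_k^2)$. In the same way, $\int w_k=O(\delta_k^2)$. Hence, for every input,
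$$2\delta_k^{-1}w_k*S=w_k*w_k*z_k+O(\delta_k). \tag{17}$$

### 7.2 Reading a signal

For a path $X$, put
$$I_k(s)=h_k^{-1/\alpha}\Big(X(s)-X(s-h_k)+\int_{s-h_k}^sX(v)\,dv\Big).$$
In case (σ), define
$$R_k=2\delta_k^{-1}\,w_k*\cos I_k,\qquad K_kz=w_k*w_k*z.$$

In case (b), let $\nabla_kf(s)=\frac12\big(f(s)-f(s-\pi/\omega_k)\big)$, and fix an integer $m$ with $(3/2)^m\ge2Q$. Put
$$a_k=h_k^{1-1/\alpha}\delta_k=h_k^{1/2}\delta_k^{-\eta},\qquad c_m=\exp\Big(-\sum_{j=0}^m\Big(2^{-m}\binom mj\Big)^\alpha\Big),$$
and define
$$R_k=2(c_ma_k)^{-1}\,w_k*\sin(\nabla_k^mI_k),\qquad K_kz=\nabla_k^m(w_k*w_k*z).$$

For large $k_0$, the following hold in both cases.

* $K_k$ fixes $e^{i\omega_kt}$. It is convolution with a measure of total variation at most $1$, supported in $[\ell_k,5\ell_k]$.
* $R_k(t)$ depends only on $X$ on $[t-3\ell_k,t-\ell_k]$. It is continuous under bounded almost everywhere convergence of paths.
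* $R_k(t)$ has Lipschitz constant at most $C\delta_k^{-1/\gamma'}$ for the supremum norm.

**Lemma 6.** *If $X$ solves (16) on $[0,\infty)$ for some input, then for $k\ge k_0$ and $t\ge3\ell_k$,*
$$E|R_k(t)-K_kz_k(t)|\le8^{-k}.$$

*Proof.* Write $h=h_k$. It suffices to prove the bound $Ck\delta_k^\eta=Ck10^{-k}$, and then to increase $k_0$.

*Case (σ).* Let $\sigma(s)$ be the coefficient in (16), so that $I_k(s)=h^{-1/\alpha}\int_{s-h}^s\sigma\,dL$. The exponential martingale gives
$$E\Big[\exp\Big(iI_k(s)+h^{-1}\int_{s-h}^s\sigma(v)^\alpha\,dv\Big)\Bigm|\mathcal F_{s-h}\Big]=1.$$
Since $S$ is uniformly Lipschitz in time,
$$E[\cos I_k(s)\mid\mathcal F_{s-h}]=e^{-\sigma(s-h)^\alpha}+O(h)=e^{-1}+S(s)+O(h).$$

The differences $\cos I_k(s)-E[\cos I_k(s)\mid\mathcal F_{s-h}]$ are bounded, and they are orthogonal at times at least $h$ apart. Their convolution with $w_k$ therefore has $L^2(P)$ norm $O((h/\ell_k)^{1/2})$. Together with (17), this bounds the error by
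$$C\delta_k+C\delta_k^{-1}\big(h+(h/\ell_k)^{1/2}\big)\le Ck\delta_k^\eta.$$

*Case (b).* Since $\eta\le\alpha/4$, we have $h^{1/2}\le\delta_k^{2\eta}$ and $a_k\le\delta_k^\eta$. By the choice of $m$,
$$|\nabla_k^mS|\le C\sum_j\delta_j\min\big(1,(\omega_j/\omega_k)^m\big)\le C\delta_k.$$
In the same way, $|\nabla_k^mS'|\le C\delta_k\omega_k$.

Write $\nabla_k^mI_k=\xi+A$, where
$$\xi=h^{-1/\alpha}\nabla_k^m\big(L(\cdot)-L(\cdot-h)\big),\qquad A(s)=h^{-1/\alpha}\int_{s-h}^s\nabla_k^mS(v)\,dv.$$
Then, pathwise,
$$|A|\le Ca_k,\qquad|A'|\le Ca_k\omega_k,\qquad A=a_k\delta_k^{-1}\nabla_k^mS+O(a_k\omega_kh).$$

Since $h<\pi/\omega_k$, the increments of $L$ that make up $\xi(s)$ are independent. So $E\sin\xi(s)=0$ and $E\cos\xi(s)=c_m$. For each $s$, the variables $\xi(s)$ and $\xi(s')$ are independent unless $s'$ lies in a set of measure $O(h)$. Expand
$$\sin(\xi+A)=c_mA+\sin\xi+(\cos\xi-c_m)A+O(a_k^2).$$

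By (17), the first term contributes $K_kz_k+O(\delta_k+\omega_kh)$ to $R_k$. The second contributes $O(a_k^{-1}(h/\ell_k)^{1/2})=O(k\delta_k^\eta)$ in $L^2(P)$. The last contributes $O(a_k)$.

For the third term, put $B(s)=\int_{t-2\ell_k}^s(\cos\xi(v)-c_m)\,dv$. Then $E|B(s)|\le Ch^{1/2}$ on the window of integration. The derivative of $s\mapsto w_k(t-s)A(s)$ is bounded by a deterministic function with integral $O(a_k\omega_k)$. Integration by parts shows that this term contributes $O(\omega_kh^{1/2})=O(\delta_k^\eta)$ in $L^1(P)$. ∎

### 7.3 Feedback

Let $\Pi$ be the nearest-point projection of $\mathbb C$ onto the closed unit disc. Define
$$Z_k=\Pi(R_{k+2})\,\overline{\Pi(R_{k+1})}.$$
Then $Z_k(t)$ is a Skorokhod-continuous function of the segment $X_t$. Inserting $z_k=Z_k$ into (15) gives $S(t)=\mathsf S(X_t)$ for a Skorokhod-continuous functional $\mathsf S$ on $D$. Our example is (16) with this signal. It is an autonomous equation of the form (1).

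The $k$-th term of $\mathsf S$ is bounded by $\delta_k$ and has Lipschitz constant at most $C\delta_k^{1-1/\gamma'}$. For $\theta<\gamma'$, its $\theta$-Hölder norm is therefore at most $C\delta_k^{1-\theta/\gamma'}$. These bounds are summable. So the coefficients belong to $\mathcal H(\beta,\gamma)$, and the perturbation tends to zero in Hölder norm as $k_0\to\infty$.

Fix $u\in[0,2\pi)$, and put $e_k(t)=\exp\big(i(\omega_kt+\omega_{k-1}u)\big)$. Then
$$K_ke_k=e_k,\qquad e_{k+2}\overline{e_{k+1}}=e_k.$$
Lemma 6 now yields the following **propagation rule**. Let $X$ solve (16) for some input, and let $t\ge3\ell_{k+1}$. Suppose that
$$E|z_j(s)-e_j(s)|\le8^{-j}\qquad\text{for }j\in\{k+1,k+2\}\text{ and }s\in[t-5\ell_j,t-\ell_j].$$
Then $E|R_j(t)-e_j(t)|\le2\cdot8^{-j}$ for these $j$, and hence
$$E|Z_k(t)-e_k(t)|\le2(8^{-k-1}+8^{-k-2})\le8^{-k}. \tag{18}$$

To detect $u$, define bounded continuous functionals on $D$ by
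$$O_k(X_t)=Z_k(t)^{\omega_{k+1}}\,\overline{Z_{k+1}(t)}^{\,\omega_k}.$$
Cassini's identity $\omega_{k-1}\omega_{k+1}-\omega_k^2=(-1)^k$ shows that $e_k^{\omega_{k+1}}\overline{e_{k+1}}^{\,\omega_k}=e^{iu}$ for even $k$. Also $\omega_{k+1}\le2^k$. So if $k$ is even and (18) holds for $k$ and $k+1$, then
$$E|O_k(X_t)-e^{iu}|\le2\cdot4^{-k}. \tag{19}$$
A segment law that satisfies (19) for all large even $k$ is carried by
$$D_u=\{x\in D:O_{2k}(x)\to e^{iu}\}.$$
The Borel sets $D_u$ are pairwise disjoint.

### 7.4 Proof of (c1)

Here $\ell_k=\ell=\tau/10$. The coefficient $\mathsf S(X_t)$ depends only on the path up to time $t-\ell$. The method of steps therefore gives a unique strong solution from every segment.

Let $X=0$ on $(-\infty,0]$. Solve (16) step by step with the input $z_k=e_k$ on $(-\infty,\tau]$ and $z_k=Z_k$ afterwards. By the propagation rule and induction over time steps of length $\ell$, (18) holds for all $k$ and all $t>\tau$.

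From time $2\tau$ on, $X$ solves the autonomous equation. Lemma 1(ii) gives an invariant measure $\mu_u$, and (19) passes to the limit. Thus $\mu_u(D_u)=1$ for every $u\in[0,2\pi)$. ∎

### 7.5 Proof of (c2)

Here $\ell_k=\tau/(10k^2)$, so $t_k:=5\sum_{j>k}\ell_j\to0$. Fix $x\in D$, and extend it by a constant to the left of $-\tau$.

Let $X^n$ start at $x$ and solve (16) with the input $z_k=Z_k$ for $k\le n$ and $z_k=e_k$ for $k>n$. The feedback has delay at least $\ell_n$, so $X^n$ is constructed by the method of steps. Downward induction on $k$, using the propagation rule, gives (18) for all $k\le n$ and $t\ge t_k$.

The signal that drives $X^n$ differs from $\mathsf S(X^n_t)$ by at most $2\sum_{k>n}\delta_k$. By Lemma 1(i), a subsequence converges in law to a solution $X^u$ of the autonomous equation started at $x$. Inequality (19) passes to the limit for $t\ge t_k$. Hence, for every $t>0$, we have $X_t^u\in D_u$ almost surely. The laws of the $X^u$ are therefore mutually singular on every interval $[0,t]$. ∎
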